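# Riemann curvature of a boosted black hole: exact form, optimal rate and first correction to the shock wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultrarelativistic boost of the Schwarzschild–de Sitter metric is known to give de Sitter space crossed by an impulsive wave. This limit has been taken formally, and its curvature has been followed numerically. Here the metric at finite Lorentz factor $\gamma$ is written exactly, for any cosmological constant, in diagonal double-null coordinates that are regular across the cosmological horizon. Near the whole wave front, away from the null particles, we prove that it converges uniformly to the continuous form of the Hotta–Tanaka wave. The rate is $1/\gamma$, and no $C^1$-convergent change of coordinates improves it. The Riemann tensor is obtained explicitly and converges as a measure to the curvature of the limit, with no $\delta^2$ terms. The first finite-boost correction is again an impulsive wave, quadratic in the energy, and it describes timelike, null and spacelike geodesics up to $O(\gamma^{-2})$. The "singular 3-sphere" reported in the literature is a coordinate effect, and the shock attracts test particles.

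*Keywords:* boost, black hole, impulsive wave, distributional curvature.

## 1. Introduction

The field of a source moving at the speed of light is usually reached through a limit. Aichelburg and Sexl [1] boosted the Schwarzschild metric with velocity $v$, held the energy $p=m\gamma$ fixed, and found flat space crossed by a plane shock. Such geometries can also be built by cutting spacetime along a null hypersurface and regluing it with a shift [2,3]. For zero cosmological constant, D'Eath [4] resolved the inner structure of the shock at large finite $\gamma$ by asymptotic expansions. Barrabès and Hogan [5] took the limit directly in the Riemann tensor.

With a cosmological constant $\Lambda=3\kappa$, the starting point is
$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\phi^2+\sin^2\!\phi\,d\psi^2),\qquad f=1-\frac{2m}{r}-\kappa r^2. \tag{1.1}
$$
For $\kappa=a^{-2}$, de Sitter space is the hyperboloid $-Y_0^2+Y_1^2+\dots+Y_4^2=a^2$, with metric $ds_0^2$. Put $Y_\pm=Y_0\pm Y_1$. Hotta and Tanaka [6] linearized (1.1) in $m$, boosted it, and obtained
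$$
ds^2=ds_0^2+H\,\delta(Y_+)\,dY_+^2,\qquad H=H_0=4p\left[-2+\frac{Y_4}{a}\log\frac{a+Y_4}{a-Y_4}\right]. \tag{1.2}
$$
This wave is generated by two null particles at $Y_4=\pm a$ [7]. Esposito, Pettorino and Scudellaro [8] recovered it without linearizing. Battista, Esposito, Scudellaro and Tramontano [9] then studied the Riemann tensor numerically as $v\to1$. They argued by the coordinate shift method that its $\delta^2$ terms vanish. They also reported a curvature singularity on a 3-sphere, surrounded by a repulsive "boosted horizon".

The limiting spacetime is by now well understood. It has a Lipschitz continuous form [10], whose relation to (1.2) is rigorous [11]. Its geodesics are known [12,13], and synthetic Ricci bounds have been proved for classes of such waves [14]. These works start from the impulsive metric and, when necessary, smooth it with a chosen mollifier. To our knowledge, none of them shows that the black holes themselves converge to it.

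The difficulty lies in the coordinates. A limit of spacetimes depends on how their points are identified [15], and Refs. [6,8,9] use the static coordinates for this purpose. These are singular at the cosmological horizon, which cuts through the wave front. Indeed, the integrals defining $H_0$ in [8] run through double poles. We use a different identification, built from geodesics that leave one point at infinity, and prove the following for every $\Lambda$.

1. The boosted metrics converge uniformly, and in $W^{1,s}$ for all $s<\infty$, to the continuous form of the impulsive wave. The uniform rate $1/\gamma$ is optimal (Theorem 1).
2. Their Riemann tensors converge to the curvature of that limit, and we compute the term of order $1/\gamma$ (Theorem 2).
3. Geodesics crossing the shock follow, up to $O(\gamma^{-2})$, those of the impulsive wave with profile
$$
H=H_0+\frac{15\pi p^2}{2\gamma}\left(\frac1\rho-\frac{2\Lambda}{3}\rho\right),\qquad \rho=\sqrt{Y_2^2+Y_3^2} \tag{1.3}
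$$
(Theorem 3). The metric obeys the same approximation in $L^1$.

Several ingredients are known. The light-ray equation of (1.1) does not contain $\Lambda$ [16], and the conformal product structure used below was exploited for Green functions in [17]. The coefficient in (1.3) comes from second-order light bending [18]. For null rays in anti-de Sitter space, the corresponding phase shift was computed in [19]. What is new is the exact form of the boosted metric and the control it gives over the whole geometry.

Section 2 derives that form, and Sec. 3 identifies the impulsive waves contained in it. Section 4 takes the limit, Sec. 5 treats the Riemann tensor, and Sec. 6 treats the Kretschmann invariant and the geodesics. Open problems are collected in Sec. 7. The appendices contain two proofs and the extension to charge and higher dimensions.

## 2. The boosted metric in double-null form

On setting $x=1/r$ and $F=x^2-2mx^3-\kappa$, the metric (1.1) becomes
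$$
g=x^{-2}(\sigma+d\phi^2+\sin^2\!\phi\,d\psi^2),\qquad \sigma=-F\,dt^2+\frac{dx^2}{F}. \tag{2.1}
$$
The two-dimensional metric $\sigma$ extends analytically across the horizons and across $x=0$. Its Gaussian curvature is $-F''/2=-1+6mx$, and $\nabla\nabla x=\tfrac12F'\sigma$.

Fix a point $O$ with $x=0$, lying at past infinity if $\kappa\ge0$. Let $\tau$ be the $\sigma$-proper time along the timelike geodesics leaving $O$, and let $\chi$ be their rapidity at $O$. A dot denotes $\partial_\tau$. Since $|dx|^2=-\kappa$ at $O$, the origin of $\chi$ can be chosen so that $\dot x(0)=q(\chi)$, where
$$
q=\frac{\cosh\chi}{a}\quad(\kappa=a^{-2}),\qquad q=e^{\chi}\quad(\kappa=0),\qquad q=\frac{\sinh\chi}{a}\quad(\kappa=-a^{-2},\ \chi>0). \tag{2.2}
$$
In all cases $q''=q$ and $q^2-q'^2=\kappa$. Along each geodesic $x=X(\tau,q)$, where
$$
\ddot X+X=3mX^2,\qquad X(0)=0,\quad \dot X(0)=q. \tag{2.3}
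$$

By the Gauss lemma, $\sigma=-d\tau^2+J^2d\chi^2$. Here $J$ solves the Jacobi equation $\ddot J+(1-6mX)J=0$ with $J(0)=0$ and $\dot J(0)=1$. Differentiating (2.3) in $q$ shows that $J=\partial_qX$. Hence
$$
g=X^{-2}\left[-d\tau^2+(\partial_qX)^2d\chi^2+d\phi^2+\sin^2\!\phi\,d\psi^2\right]. \tag{2.4}
$$

The ratio $X/q$ is an analytic function of $\tau$ and $mq$ for $|\tau|\le2\pi$ and small $mq$. Solving (2.3) order by order gives
$$
X=q\sin\tau+mq^2(1-\cos\tau)^2+m^2q^3\xi(\tau)+m^3\,\Xi(\tau,q,m), \tag{2.5}
$$
with $\Xi$ analytic. The function $\xi$ solves $\ddot\xi+\xi=6\sin\tau\,(1-\cos\tau)^2$ with zero initial data, so that
$$
\xi(0)=0,\qquad \xi(\pi)=6\int_0^\pi\sin^2\!\tau\,(1-\cos\tau)^2d\tau=\frac{15\pi}{4}. \tag{2.6}
$$
The first positive zero of $X$ is $\tau_+=\pi+4mq+O(m^2q^2)$. Appendix A shows that (2.4) is a regular chart of the extended black hole for $0<\tau<\tau_+$ and small $mq$. When $\kappa>0$, it passes through the cosmological horizon and enters both static regions.

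We now introduce the boost. Put
$$
\epsilon=\sqrt{\frac{1-v}{1+v}}=\frac1{2\gamma}+O(\gamma^{-3}),\qquad m=\frac p\gamma=\frac{2p\epsilon}{1+\epsilon^2},\qquad p>0.
$$
Define $U$ and $V$ by
$$
\tau=\alpha+\beta,\qquad \phi=\alpha-\beta,\qquad \cot\alpha=-U/\epsilon,\qquad \tan\beta=\epsilon V, \tag{2.7}
$$
with $0<\alpha<\pi$ and $|\beta|<\pi/2$. We abbreviate
$$
D=1-UV,\quad S=1+UV,\quad L=\sqrt{U^2+\epsilon^2},\quad c=\sqrt{1+\epsilon^2V^2},\quad R=cL.
$$
Then $d\alpha=\epsilon\,dU/L^2$ and $d\beta=\epsilon\,dV/c^2$, while
$$
\sin\tau=\frac{\epsilon D}{R},\quad \sin\phi=\frac{\epsilon S}{R},\quad \cos\tau=-\frac{U+\epsilon^2V}{R},\quad \cos\phi=-\frac{U-\epsilon^2V}{R}. \tag{2.8}
$$

To see that (2.7) is the usual boost, consider the background $m=0$, for which $r=1/(q\sin\tau)$. Its rest-frame embedding coordinates are
$$
Z_0=-r\cos\tau,\qquad Z_1=-r\cos\phi,\qquad Z_2+iZ_3=r\sin\phi\,e^{i\psi},
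$$
together with $Z_4=aq'/q$ when $\kappa\ne0$. The boost of [6,8,9] is $Z_0\pm Z_1=\epsilon^{\mp1}Y_\pm$, with $Z_j=Y_j$ for $j\ge2$. By (2.8),
$$
Y_+=\frac{2U}{qD},\qquad Y_-=\frac{2V}{qD},\qquad Y_2+iY_3=\frac{Se^{i\psi}}{qD}. \tag{2.9}
$$
These relations do not contain $\epsilon$. Thus $(U,V,\chi,\psi)$ are fixed coordinates in the observer's frame.

For any function $A(U,V,q)$, write
$$
g[A]=\frac{-4\,dU\,dV+B^2d\chi^2+S^2d\psi^2}{A^2},\qquad B=\partial_qA, \tag{2.10}
$$
evaluated at $q=q(\chi)$. Since $-d\tau^2+d\phi^2=-4\epsilon^2R^{-2}dU\,dV$, the boosted black hole is exactly
$$
g_\epsilon=g[A_\epsilon],\qquad A_\epsilon=\frac{R}{\epsilon}\,X(\tau,q). \tag{2.11}
$$

## 3. The coordinate shift

Impulsive waves also have the form (2.10). Let $\Theta$ be the step function and $U_\pm=\max(\pm U,0)$. Given a smooth function $W(q)$, set
$$
A_W=qD+W(q)\,U_+ . \tag{3.1}
$$
Suppose that $h(\chi)$ satisfies
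$$
h''-h=W_q,\qquad q'h'-qh=W. \tag{3.2}
$$
We show that $g[A_W]$ is the impulsive wave with profile $H=h/q$.

In $\mathbb R^{1,1}$ take $e=(\cosh\chi,\sinh\chi)$, so that $\langle e,e\rangle=-1$. Let $\nu$ be the linear form with $\nu(e)=q$. In the flat metric $-d\bar Y_+d\bar Y_-+|dz|^2+\langle dE,dE\rangle$, with $z\in\mathbb C$ and $E\in\mathbb R^{1,1}$, consider the cone
$$
-\bar Y_+\bar Y_-+|z|^2+\langle E,E\rangle=0 .
$$
Its section $\nu(E)=1$ is the background of constant curvature $\kappa$. Radial projection onto that section divides the induced metric by $\nu(E)^2$.

Put $w=-he+h'e'$. By (3.2), we have $w'=W_qe'$ and $\nu(w)=W$. For $U>0$ define
$$
\bar Y_+=2U,\qquad \bar Y_-=2V+Dh+\tfrac12U\langle w,w\rangle,\qquad z=Se^{i\psi},\qquad E=De+Uw. \tag{3.3}
$$
For $U<0$ use the same formulas with $h=0$ and $w=0$. These points lie on the cone, and $\nu(E)=A_W$. For $U>0$, with $B=D+UW_q$,
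$$
\begin{aligned}
\langle dE,dE\rangle&=-dD^2+B^2d\chi^2+2h\,dU\,dD+2Bh'\,dU\,d\chi+\langle w,w\rangle dU^2,\\
-d\bar Y_+d\bar Y_-&=-4\,dU\,dV-2h\,dU\,dD-2Bh'\,dU\,d\chi-\langle w,w\rangle dU^2,\\
|dz|^2&=dD^2+S^2d\psi^2 .
\end{aligned}
$$
Their sum is the numerator of (2.10). The computation for $U<0$ is the special case $h=W=0$.

Both sides of $U=0$ therefore have constant curvature. Across $U=0$ all projected coordinates are continuous except $Y_-=\bar Y_-/A_W$, which jumps by $h/q$. This is Penrose's junction condition for the metric (1.2) with $H=h/q$ [2,10,11]. On the front, $\rho=1/q$.

Two solutions of (3.2) will be needed:
$$
\begin{aligned}
W_0&=8pq^2, & h_0&=8p(\chi q'-q), & H_0&=8p(\chi q'/q-1),\\
W_1&=15\pi p^2q^3, & h_1&=15\pi p^2(q^2-2\kappa), & H_1&=15\pi p^2(\rho^{-1}-2\kappa\rho).
\end{aligned} \tag{3.4}
$$
For $\kappa>0$ we have $Y_4=a\tanh\chi$, and $H_0$ is exactly the profile in (1.2). For $\kappa=0$ it is the Aichelburg–Sexl profile $-8p\log\rho$, up to a constant. For $\kappa<0$ it is the anti-de Sitter profile of [6,8].

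The metric $g[A_W]$ is Lipschitz, so its curvature is a well-defined distribution [20]. The singular part is $-\tfrac12\delta(U)$ times the jump of $\partial_Ug_{\chi\chi}$ or $\partial_Ug_{\psi\psi}$:
$$
R^{\rm sing}_{U\chi U\chi}=-\frac{qW_q-W}{q^3}\,\delta(U),\qquad R^{\rm sing}_{U\psi U\psi}=\frac{W}{q^3}\,\delta(U). \tag{3.5}
$$
Taking the trace, and using $Y_+=2U/q$ to first order at the front, we find the stress tensor
$$
T=-\frac{qW_q-2W}{16\pi}\,\delta(Y_+)\,dY_+^2. \tag{3.6}
$$
It vanishes for $W_0$ but not for $W_1$.

## 4. The ultrarelativistic limit

Set $g_0=g[A_{W_0}]$ and $\hat g_\epsilon=g[A_{W_0+\epsilon W_1}]$. We work on
$$
\mathcal N=\{S>0,\ A_{W_0}>0\},
$$
where $\partial_qA_{W_0}\ge A_{W_0}/q>0$ as well. This region is a neighbourhood of the entire wave front with the particles removed. Fix a compact set $\mathcal K\subset\mathcal N$. Constants depend only on $\mathcal K$, $p$ and $\kappa$. We call $\partial_V$ and $\partial_q$ tangential derivatives. The remainder estimates in (4.2)–(4.4) also hold after any fixed number of them.

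Inserting (2.5) and (2.8) into (2.11) gives
$$
A_\epsilon=qD+\frac m\epsilon\,q^2\,\frac{(R+U+\epsilon^2V)^2}{R}+\frac{m^2}{\epsilon}\,q^3R\,\xi(\tau)+\frac{m^3}{\epsilon}R\,\Xi. \tag{4.1}
$$
For the second term, note that $c=1+O(\epsilon^2)$ and $L\ge\max(|U|,\epsilon)$. Therefore
$$
\frac{(R+U+\epsilon^2V)^2}{R}=cL+2U+2\epsilon^2V+\frac{(U+\epsilon^2V)^2}{cL}=\frac{(L+U)^2}{L}+O(\epsilon^2), \tag{4.2}
$$
and the $U$-derivative of the remainder is $O(\epsilon)$. Moreover,
$$
\frac{(L+U)^2}{L}=4U_++\epsilon\,b(U/\epsilon),\qquad b(s)=\frac{(\sqrt{1+s^2}-|s|)^2}{\sqrt{1+s^2}},
$$
where $0<b\le(1+s^2)^{-3/2}$ and $|b'|\le3(1+s^2)^{-2}$.

For the remaining terms we use
$$
\tau-\pi\Theta(U)=O(\epsilon/L),\qquad R=|U|+O(\epsilon),\qquad R\,\partial_U\tau=c\epsilon/L .
$$
For any smooth function $G$, these give
$$
R\,G(\tau)=G(0)\,U_-+G(\pi)\,U_++O(\epsilon),\qquad \partial_U\big(R\,G(\tau)\big)=O(1). \tag{4.3}
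$$
Since $m/\epsilon=2p+O(\epsilon^2)$, Eqs. (2.6) and (4.1)–(4.3) yield
$$
A_\epsilon=A_{W_0+\epsilon W_1}+2pq^2\,\epsilon\,b(U/\epsilon)+O(\epsilon^2). \tag{4.4}
$$
The $U$-derivative of this remainder is $O(\epsilon)$ for $U\neq0$.

For small $\epsilon$, the set $\mathcal K$ lies in the chart of Sec. 2. Indeed, $S>0$ gives $0<\phi<\pi$. We have $\tau>0$ because $D>0$ when $U\le0$, and $\alpha>\pi/2$ when $U>0$. Finally, $\tau<3\pi/2$ and $A_\epsilon>0$ force $\tau<\tau_+$.

The second $U$-derivative can be computed exactly. Since $L^2\partial_U\tau=\epsilon$ and $\partial_U^2L=\epsilon^2/L^3$, we have $\partial_U^2(LG)=\epsilon^2L^{-3}(G+\ddot G)$. By (2.3),
$$
\partial_U^2A_\epsilon=k_\epsilon A_\epsilon^2,\qquad k_\epsilon=\frac{3m\epsilon^3}{cL^5}=\frac{6p\,\epsilon^4}{(U^2+\epsilon^2)^{5/2}}\big(1+O(\epsilon^2)\big). \tag{4.5}
$$
Thus $k_\epsilon\to8p\,\delta(U)$, and this sequence multiplies a function that converges uniformly.

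The metric (2.10) depends smoothly on $A$ and $B$, which stay away from zero on $\mathcal K$. Equations (4.4) and (4.5) therefore prove the first two parts of the following theorem. The third is proved in Appendix B.

**Theorem 1.** *The following hold on $\mathcal K$ for small $\epsilon$.*

*(a) We have $|\partial g_\epsilon|\le C$, $|\partial^2g_\epsilon|\le C/\epsilon$, and*
$$
|g_\epsilon-g_0|\le C\epsilon,\qquad \|g_\epsilon-g_0\|_{W^{1,s}}\le C\epsilon^{1/s}\quad(1\le s<\infty).
$$

*(b) We have $|g_\epsilon-\hat g_\epsilon|\le C(\epsilon^2+\epsilon^4/L^3)$. In particular, $g_\epsilon-\hat g_\epsilon=O(\epsilon^2)$ in $L^1$, and uniformly outside any fixed neighbourhood of the front. This bound and the bound on $|g_\epsilon-g_0|$ persist under tangential derivatives.*

*(c) Let $\mathcal O\subset\mathcal N$ be an open set meeting $U=0$. Let $\Phi_\epsilon:\mathcal O\to\mathcal K$ be $C^1$ maps that converge in $C^1$ to a diffeomorphism onto its image. Then*
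$$
\liminf_{\epsilon\to0}\ \epsilon^{-1}\sup_{\mathcal O}|\Phi_\epsilon^*g_\epsilon-g_0|>0 .
$$

By (3.6), the corrected wave $\hat g_\epsilon$ carries a null shell of negative surface density $-15p^2\epsilon/(16\rho^3)$. The black hole itself is a vacuum solution, and this shell represents the nonlinear effect of its layer of thickness $\epsilon$. The correction therefore cannot be absorbed by changing $p$, or by choosing any other vacuum profile.

## 5. The boosted Riemann tensor

An orthonormal coframe for (2.4) is $(d\tau,\,J\,d\chi,\,d\phi,\,\sin\phi\,d\psi)/X$. With $\omega=L/c$, $A=A_\epsilon$ and $B=\partial_qA_\epsilon$, it reads
$$
\theta^0=\frac{dU/\omega+\omega\,dV}{A},\qquad \theta^1=\frac{B\,d\chi}{A},\qquad \theta^2=\frac{dU/\omega-\omega\,dV}{A},\qquad \theta^3=\frac{S\,d\psi}{A}.
$$
The curvature operator of (1.1) is diagonal in this frame. The sectional curvature is $\kappa+2M$ on the planes $01$ and $23$, and $\kappa-M$ on the other four, where
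$$
M=\frac{m}{r^3}=\frac{m\epsilon^3A^3}{R^3}=O(\epsilon^4/L^3). \tag{5.1}
$$
Write $R_{abcd}=\kappa(g_{ac}g_{bd}-g_{ad}g_{bc})+C_{abcd}$, and let $[ij]=(\theta^i\wedge\theta^j)\otimes(\theta^i\wedge\theta^j)$. Then
$$
C=M\big(-2[01]+2[23]+[02]+[03]-[12]-[13]\big).
$$
Since $3M/(\omega^2A^4)=k_\epsilon/A$, the nonzero components are, up to symmetries,
$$
C_{U\chi U\chi}=-\frac{k_\epsilon B^2}{A},\qquad C_{U\psi U\psi}=\frac{k_\epsilon S^2}{A}, \tag{5.2}
$$
and
$$
\begin{aligned}
C_{V\chi V\chi}&=-\frac{3M\omega^2B^2}{A^4}, & C_{U\chi V\chi}&=-\frac{MB^2}{A^4}, & C_{UVUV}&=\frac{4M}{A^4},\\
C_{V\psi V\psi}&=\frac{3M\omega^2S^2}{A^4}, & C_{U\psi V\psi}&=-\frac{MS^2}{A^4}, & C_{\chi\psi\chi\psi}&=-\frac{MB^2S^2}{A^4}.
\end{aligned} \tag{5.3}
$$
These formulas are exact. By (5.1), the components (5.3) are $O(\epsilon)$ uniformly and $O(\epsilon^2)$ in $L^1$.

To evaluate (5.2), put $U=\epsilon s$ and
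$$
j(s)=4s_++b(s)=2s+\frac{1+2s^2}{\sqrt{1+s^2}} .
$$
Equation (4.4) gives, with errors $O(\epsilon^2(1+s^2))$,
$$
\frac{B^2}{A}\simeq\frac{1-\epsilon sV+6pq\,\epsilon j}{q},\qquad \frac{S^2}{A}\simeq\frac{1+3\epsilon sV-2pq\,\epsilon j}{q}.
$$
Multiply by a test function $\vartheta\in C^2$ supported in $\mathcal K$, and expand $\vartheta$ to first order in $U$. The measure $k_\epsilon\,dU$ equals $6p(1+s^2)^{-5/2}ds$ up to a factor $1+O(\epsilon^2)$. It has a finite second moment, so the errors contribute $O(\epsilon^2)\|\vartheta\|_{C^2}$. Terms odd in $s$ integrate to zero, and
$$
\int_{\mathbb R}\frac{ds}{(1+s^2)^{5/2}}=\frac43,\qquad \int_{\mathbb R}\frac{j(s)\,ds}{(1+s^2)^{5/2}}=\frac{5\pi}{8}. \tag{5.4}
$$
This gives (5.5) below.

It remains to identify the limit. The tensor $R_{abcd}$ is the sum of a constant-coefficient linear expression in $\partial^2g$ and terms of the form $g^{-1}\partial g\,\partial g$. It is therefore continuous, as a distribution, under simultaneous uniform and $W^{1,2}$ convergence, which Theorem 1(a) provides. We have proved the following.

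**Theorem 2.** *The Riemann tensors of $g_\epsilon$ are bounded in $L^1(\mathcal K)$ and converge weakly, as measures, to the Riemann tensor of $g_0$. More precisely,*
$$
\begin{aligned}
C_{U\chi U\chi}&=-\Big(\frac{8p}{q}+\frac{45\pi}{2}p^2\epsilon\Big)\delta(U)+O(\epsilon^2),\\
C_{U\psi U\psi}&=\Big(\frac{8p}{q}-\frac{15\pi}{2}p^2\epsilon\Big)\delta(U)+O(\epsilon^2),
\end{aligned} \tag{5.5}
$$
*when tested against $C^2$ functions supported in $\mathcal K$. All other independent Weyl components are $O(\epsilon^2)$ in $L^1$.*

No square of a $\delta$-sequence occurs at any stage, because (5.2) is linear in $k_\epsilon$. The leading terms of (5.5) agree with (3.5) for $W=W_0$. The terms of order $\epsilon$ differ from those of $\hat g_\epsilon$, since $\partial g\,\partial g$ also contributes inside the layer.

There is an independent check on $W_1$. Integrating (4.5) across the layer with the help of (5.4) gives a change in $\partial_UA_\epsilon$ equal to $8pq^2+15\pi p^2q^3\epsilon+O(\epsilon^2)$, in agreement with (3.4).

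## 6. The Kretschmann invariant and the geodesics

Every scalar polynomial in the Riemann tensor is a polynomial in $\kappa$ and $M$. By (5.1), each converges uniformly on $\mathcal K$ to its background value, even on the front. In particular,
$$
R_{abcd}R^{abcd}=24\kappa^2+48M^2=24\kappa^2+O(\epsilon^2). \tag{6.1}
$$

Reference [9] eliminates $Y_0$ by solving the hyperboloid constraint, and reports a scalar curvature singularity on the 3-sphere $Y_1^2+\dots+Y_4^2=a^2$. This sphere is the slice $Y_0=0$. There the projection of the hyperboloid onto $(Y_1,\dots,Y_4)$ has a fold, even when $m=0$. In the identification used in [9], on this slice
$$
r^2=\gamma^2Y_1^2+Y_2^2+Y_3^2\ge a^2-Y_4^2 .
$$
Hence the invariant $24\kappa^2+48m^2/r^6$ is finite there for every $v$, except at the two black holes $Y_4=\pm a$. The 3-sphere is a singularity of the coordinates only.

We turn to geodesics. Let $P_a$ be the momenta, normalized by $g^{ab}P_aP_b=-n$ with $n\in\{1,0,-1\}$. For the metric (2.10), $U$ is a good parameter as long as $P_V\ne0$. The variables
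$$
\Gamma=(V,\chi,\psi,P_V,P_\chi,P_\psi)
$$
then obey Hamilton's equations in the time $U$, with Hamiltonian
$$
\mathcal H=-P_U=-\frac1{P_V}\left(\frac{P_\chi^2}{B^2}+\frac{P_\psi^2}{S^2}+\frac{n}{A^2}\right). \tag{6.2}
$$
These equations contain only tangential derivatives of $A$. For $g_0$ and $\hat g_\epsilon$, their right-hand sides are continuous in $U$ and smooth in $\Gamma$. The solutions are therefore unique, and they are the $C^1$ geodesics of [13].

Take a compact tube in phase space around one solution for $g_0$. In this tube the three systems have uniformly bounded Lipschitz constants in $\Gamma$. By Theorem 1, the vector field for $g_\epsilon$ differs from that for $g_0$ by $O(\epsilon)$. It differs from that for $\hat g_\epsilon$ by $O(\epsilon^2+\epsilon^4/L^3)$, whose integral in $U$ is $O(\epsilon^2)$. Gronwall's inequality keeps the solutions in the tube and gives the following result.

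**Theorem 3.** *Let $\Gamma_0$ be a timelike, null or spacelike geodesic of $g_0$ in $\mathcal N$, with $P_V\ne0$, running from $U_1<0$ to $U_2>0$. Let $\Gamma_\epsilon$ and $\hat\Gamma_\epsilon$ be the geodesics of $g_\epsilon$ and $\hat g_\epsilon$ with the same $n$ and the same data at $U_1$. For small $\epsilon$ they exist on $[U_1,U_2]$, and on that interval*
$$
|\Gamma_\epsilon-\Gamma_0|\le C\epsilon,\qquad |\Gamma_\epsilon-\hat\Gamma_\epsilon|\le C\epsilon^2 ,
$$
*where $C$ may depend on $\Gamma_0$.*

The refraction follows from (3.3), which gives $\rho=S/A_W$ and $Y_+=2U/A_W$. Along a $C^1$ curve crossing the front, $dY_+/dU=2/q$ is continuous and $d\rho/dU$ jumps by $-W/q^2$. For $\hat g_\epsilon$, therefore,
$$
\Delta\frac{d\rho}{dY_+}=-\frac{W_0+\epsilon W_1}{2q}=-\frac{4p}{\rho}-\frac{15\pi p^2}{4\gamma\rho^2}+O(\gamma^{-3}). \tag{6.3}
$$
This kick is independent of $\Lambda$ and is attractive at both orders. Every geodesic in Theorem 3 passes through the shock, and none is reflected.

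The "boosted horizon" of [9] was defined as a turning point of the coordinate $Y_2$ whose position did not depend on the initial velocity. In the runs displayed for it there, the initial velocity points along the $Y_2$ axis. Changing its size only rescales the affine parameter, so this independence is automatic. Nor does a turning point by itself signal a wall: the geodesic $Y_0=a\sinh s$, $Y_2=a\cosh s$ of pure de Sitter space has one.

## 7. Concluding remarks and open problems

We have expressed the boosted Schwarzschild–(anti-)de Sitter metric through a single function, which obeys the ordinary differential equation (4.5). This turns the formal limit of [6,8] and the numerical study of [9] into convergence theorems for the metric, the curvature and the geodesics. The rate $1/\gamma$ is optimal, and the thin-shock description remains valid one order further, with the profile (1.3).

Three questions remain open. Our estimates hold on compact sets away from the particles, and do not describe the region $\rho\sim m$ where geodesics are captured. The construction uses spherical symmetry, so rotating black holes need a further idea. Finally, we do not know whether Theorem 1(c) holds for changes of coordinates that fail to converge in $C^1$.

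## Appendix A. The domain of the chart

For $0\le mq<\mu_0$ with $\mu_0$ small, (2.5) shows that $\partial_q\tau_+\ge0$. It also shows that $X$ has a single maximum on $(0,\tau_+)$ and is negative on $(\tau_+,3\pi/2]$. Equation (2.3) has the first integral
$$
\dot X^2+F(X)=q^2-\kappa=q'^2, \tag{A.1}
$$
and $X(\tau_+-\tau)=X(\tau)$.

Differentiating (A.1) in $q$ gives $\dot X\dot J-\ddot XJ=q$. Hence $J/\dot X$ increases on $(0,\tau_+/2)$, and $J>0$ on $(0,\tau_+/2]$. Differentiating the reflection identity gives
$$
J(\tau_+-\tau)=J(\tau)+\dot X(\tau)\,\partial_q\tau_+ .
$$
Thus $J>0$ on all of $(0,\tau_+)$, and the polar map is a local diffeomorphism there.

It is also injective. The derivatives of $x$ along the two future null directions $\partial_\tau\pm J^{-1}\partial_\chi$ are $\dot X\pm q'$. Their signs depend only on the image point, and their product is $-F(X)$. Fix the value of $X$ and these two signs. The corresponding points $(\tau,\chi)$, if any, are as follows.

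- If $F(X)<0$, they form one ingoing or one outgoing arc.
- If $F(X)>0$, they form an ingoing and an outgoing arc with the same sign of $q'$, joined at a turning point.
- If $F(X)=0$, they form one arc or the single bifurcation point.

Each such connected curve is immersed into an orbit of $\partial_t$, which is a line. It is therefore mapped injectively.

## Appendix B. Optimality of the rate

We prove Theorem 1(c) with two tools from linearized elasticity. The first is Korn's inequality on a ball [21]: if $\nabla y$ has mean zero, then
$$
\|\nabla y\|_{L^2}\le C\|\partial_ay_b+\partial_by_a\|_{L^2}.
$$
The second is the compatibility operator
$$
\mathcal LG=\partial_U^2G_{\psi\psi}+\partial_\psi^2G_{UU}-2\partial_U\partial_\psi G_{U\psi},
$$
which annihilates affine tensors and symmetrized gradients.

Suppose that $\sup|\Phi_\epsilon^*g_\epsilon-g_0|=o(\epsilon)$ along a sequence. Centre the coordinates at a point of $\mathcal O$ with $U=0$. Fix $\lambda\in(0,1)$ and put $\ell=\lambda\epsilon$. For $\zeta$ in the unit ball define
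$$
\Psi(\zeta)=\frac{\Phi_\epsilon(\ell\zeta)-\Phi_\epsilon(0)}{\ell},\qquad G=\nabla\Psi^{T}\,\bar g\,\nabla\Psi,\qquad \bar g=g_\epsilon(\Phi_\epsilon(0)).
$$
The matrix $\nabla\Psi$ converges uniformly to a constant invertible matrix. Taylor's formula and Theorem 1(a), applied on a slightly larger compact set, give
$$
(\Phi_\epsilon^*g_\epsilon)(\ell\zeta)=G+\ell\,(\text{linear})+O(\lambda\ell)+o(\ell).
$$
Here "linear" means a linear function of $\zeta$ with bounded coefficients, and the constant in $O(\lambda\ell)$ does not depend on $\lambda$.

Let $K$ be the jump of $\partial_Ug_0$ at the centre, so that $K_{\psi\psi}=-16p/q\neq0$. Expanding $g_0$ on each side of the front and comparing, we obtain
$$
G=\text{constant}+\ell\,(\text{linear})+\ell K\,(\zeta^U)_++O(\lambda\ell)+o(\ell). \tag{B.1}
$$

Let $Q$ be the mean of $\nabla\Psi$. Write $\Psi=Q(\zeta+y)$, and lower indices with the constant nondegenerate matrix $\eta=Q^T\bar gQ$. Then $\nabla y$ has mean zero and is uniformly $o(1)$, and
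$$
G_{ab}=\eta_{ab}+\partial_ay_b+\partial_by_a+O(|\nabla y|^2). \tag{B.2}
$$
By (B.1), $G$ is within $O(\ell)$ of a constant. Since the symmetrized gradient has mean zero, Korn's inequality gives
$$
\|\nabla y\|_{L^2}\le C\ell+o(1)\|\nabla y\|_{L^2}.
$$
Hence $\|\nabla y\|_{L^2}=O(\ell)$.

Choose a smooth $\vartheta$, compactly supported in the ball, whose integral over $\zeta^U=0$ equals one. From (B.2), $\langle\mathcal LG,\vartheta\rangle=O(\ell^2)$. From (B.1),
$$
\langle\mathcal LG,\vartheta\rangle=\ell K_{\psi\psi}+O(\lambda\ell)+o(\ell).
$$
For small $\lambda$ these two estimates contradict each other, which proves Theorem 1(c).

## Appendix C. Charge and higher dimensions

In $d\ge4$ dimensions take $f=1-\kappa r^2-mr^2\Pi(1/r)$, where $\Pi(x)$ is a polynomial divisible by $x^3$. Replace $d\psi^2$ by the round metric of $S^{d-3}$. The choice $\Pi=2x^{d-1}$ gives the Tangherlini black holes. For $d=4$, the choice $\Pi=2x^3-\mathsf e^2x^4$ gives Reissner–Nordström with squared charge $m\mathsf e^2$.

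Equation (2.3) becomes $\ddot X+X=\tfrac m2\Pi'(X)$. The derivations of (2.4) and (2.11) are unchanged, as local isometries where $X>0$ and $J>0$. The construction (3.1)–(3.3) is also unchanged, with $e^{i\psi}$ replaced by a unit vector.

Now $X=q\sin\tau+mX_1+O(m^2)$, with $X_1(0)=0$ and $X_1(\pi)=\tfrac12\int_0^\pi\Pi'(q\sin\tau)\sin\tau\,d\tau$. By (4.3),
$$
A_\epsilon=A_W+O(\epsilon),\qquad W=p\int_0^\pi\Pi'(q\sin\tau)\sin\tau\,d\tau .
$$
The estimates preceding (4.3) also give $\partial_U(RX_1)=X_1(\pi)\Theta(U)+O(\epsilon/L)$. Both statements persist under tangential derivatives.

Consequently, on compact subsets of $\{S>0,\ A_W>0,\ \partial_qA_W>0\}$, the metrics $g_\epsilon$ converge to $g[A_W]$ uniformly at the rate $\epsilon$. They converge in $W^{1,s}$ at the rate $\epsilon^{1/s}$ for $1<s<\infty$. The continuity argument of Sec. 5 then gives distributional convergence of the Riemann tensor. The Gronwall argument of Sec. 6 gives convergence of transversal geodesics at the rate $\epsilon$.

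In the charged case $W=8pq^2-\tfrac{3\pi}{2}p\,\mathsf e^2q^3$. For $\Lambda=0$ this reproduces the profile of Loustó and Sánchez [22].
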